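# The Tension and Moduli Emission of String Theory Axion Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axions from higher-dimensional gauge fields can have cosmic strings far heavier than those of Peccei–Quinn models. Such strings have been argued to overproduce quantum chromodynamics (QCD) axion dark matter (DM), unless the compactification is strongly warped or a heavier axion destroys the network early. In this work we narrow both exceptions. We first obtain the tension for any number of moduli and a general stabilizing potential, by proving upper and lower bounds that agree. For one extra dimension with warp factor $\psi$ and radion mass $m_r$, the tension within radius $R$ is $\sqrt6\pi f_aM_{\rm pl}\psi+\pi f_a^2\log(e^{\gamma_E}m_rR/2)$, up to corrections small compared with $f_a^2$. This proves the flat-space conjecture of Benabou et al., fixes its constant term, and extends it to every warping. We show that the string also carries a moduli charge equal in norm to its axion charge. With the standard scaling distribution of loops, QCD axions are then overproduced at every allowed mass once $\psi\gtrsim0.025$. In the flat case a Goldberger–Wise radion is overproduced for $f_a\lesssim10^{11}$ GeV, even when a heavier axion collapses the network. At the proposed axiverse benchmark it exceeds the DM density by about five orders of magnitude.

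## I. Introduction

If the QCD axion descends from a gauge field in extra dimensions, gauge invariance protects its solution of the strong *CP* problem. Winding such an axion around a cosmic string pushes the moduli of the compactification out of their vacuum. The tension of the string and the relics it leaves therefore depend on how the moduli respond.

Benabou et al. [1] studied this response for one flat extra dimension. On numerical evidence they conjectured

$$\mu_{\rm eff}=\sqrt6\,\pi f_aM_{\rm pl}+\pi f_a^2\log(m_r/H)+\mathcal O(f_a^2),\tag{1}$$

with $f_a$ the decay constant, $M_{\rm pl}$ the reduced Planck mass and $H$ the Hubble rate. They found that such heavy strings overproduce QCD axion DM, with two exceptions. The first is strong warping, for which they bounded the core tension from above but gave no threshold. The second is an axiverse in which a heavier axion collapses the network. There the strings could supply the DM and an observable gravitational wave (GW) signal.

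Without a moduli potential, the core tension follows from a Bogomolny (BPS) argument [2–4]. With a potential, March-Russell and Tillim [5] estimated it by joining approximate solutions, and Cline, Litos and Xue [6] did so for strong warping. Refs. [1,5,6] all join the core to a $1/r^2$ tail. More recently, Refs. [7,8] constructed much lighter strings from five-dimensional monopoles.

In this work we show that a Yukawa region lies between the core and the $1/r^2$ tail. It fixes the constant in (1), and it means that the string radiates moduli as strongly as axions. Moduli emission from cosmic strings was studied in [9–11], with the coupling taken as an input. For axion strings we derive the coupling from the winding, and we apply it to the two exceptions above.

The results of Sec. II are proved for static, axisymmetric strings in the four-dimensional effective field theory (EFT). Those of Secs. III–V are analytic estimates within the network model of [1], whose assumptions we state.

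## II. Axion strings with stabilized moduli

### A. Tension and moduli charge

Consider moduli $\varphi^A$ and $2\pi$-periodic axions $\vartheta^i$ with

$$\mathcal L=-\tfrac12G_{AB}(\varphi)\,\partial\varphi^A\partial\varphi^B-\tfrac12Z_{ij}(\varphi)\,\partial\vartheta^i\partial\vartheta^j-V(\varphi).\tag{2}$$

As in [1], we neglect gravitational backreaction. A straight string has $\vartheta^i=n^i\theta$ and $\varphi=\varphi(r)$. With $f^2\equiv Z_{ij}n^in^j$, its tension within radius $R$ is

$$\mu(R)=2\pi\int_0^R dr\,r\left[\tfrac12|\varphi'|^2+\frac{f^2}{2r^2}+V\right].\tag{3}$$

We make two assumptions about these smooth functions.

1. The potential is non-negative and vanishes at the vacuum $\varphi=0$. There $G_{AB}=\delta_{AB}$, $f=f_a$, and the $\varphi^A$ are mass eigenstates with $m_A>0$. The potential may also vanish elsewhere, for example at decompactification.
2. There is a smooth $W\ge0$ with $|\nabla W|=f$. Its downhill gradient flow from the vacuum exists for all flow times, drives $W$ to zero, and keeps $f$ and $V$ bounded.

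The BPS tension at $V=0$ is $2\pi W$ [3,4]. For one modulus, $W=\int f\,d\varphi$, measured from the zero of $f$. We admit all profiles with $W\to0$ as $r\to0$ and $\varphi\to0$ as $r\to\infty$.

Let $m$ be the smallest $m_A$ and $v$ the field range over which $f$ varies. We write

$$\varphi=v\chi,\quad f=f_ah,\quad W=f_av\,w,\quad V=m^2v^2U,\quad x=mr,\quad\epsilon=f_a/v.$$

Heavy strings have $\epsilon\ll1$. Constants $C$ and the symbol $\mathcal O$ depend only on the functions $G,h,w,U$ of $\chi$. Since $|\nabla w|=h$, the vector $e_A\equiv\partial_Aw(0)$ has unit norm.

We now show that the tension is

$$\mu_{\rm eff}=2\pi W(0)+\pi f_a^2\left[\log\frac{\bar mR}{2}+\gamma_E+\mathcal O(\epsilon)\right],\qquad\log\bar m\equiv\sum_Ae_A^2\log m_A.\tag{4}$$

More precisely, (4) gives the infimum over profiles of $\liminf_{R\to\infty}[\mu(R)-\pi f_a^2\log\bar mR]$. We also show that every profile within $\mathcal O(\epsilon f_a^2)$ of this infimum obeys

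$$\varphi^A\simeq-q_AK_0(m_Ar),\qquad q_A=f_ae_A,\qquad\sum_Aq_A^2=f_a^2.\tag{5}$$

The relative mean-square error in (5) is $\mathcal O(\epsilon)$ outside any fixed value of $mr$. The potential enters (4) and (5) only through its mass matrix.

We begin with the lower bound. Write $\mu(R)=2\pi v^2\int_0^{mR}\mathcal H\,dx$, where $\mathcal H=x|\chi'|^2/2+\epsilon^2h^2/2x+xU$. For any function $S(\chi,x)$, completing the square gives

$$\mathcal H=\frac{dS}{dx}+\frac{|x\chi'-\nabla S|^2}{2x}+\Delta,\qquad\Delta\equiv xU+\frac{\epsilon^2h^2-|\nabla S|^2}{2x}-\partial_xS.\tag{6}$$

The Bogomolny choice $S=\epsilon w$ gives $\Delta=xU\ge0$, but it captures only the first term of (4). To improve it, define

$$\hat m_A=m_A/m,\qquad p_A=K_0(\hat m_Ax),\qquad g_A=-xp_A',\qquad u_A=1-g_A.$$

Bessel's equation reads $g_A'=-\hat m_A^2xp_A$. We choose

$$S=\epsilon w+\zeta(\chi)\Big[\epsilon^2c(x)-\epsilon\sum_Au_Ae_A\chi^A\Big],\qquad c=\frac12\sum_Ae_A^2\Big[\log\frac{\hat m_Ax}{2}+\gamma_E+g_Ap_A\Big].\tag{7}$$

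Here $\zeta$ is a smooth cutoff, equal to one for $|\chi|\le\delta$ and zero for $|\chi|\ge2\delta$, with $\delta$ small and independent of $\epsilon$. The cutoff lets the bound survive when $V$ vanishes at decompactification. Note that $c(0)=0$ and

$$2c'=\sum_Ae_A^2\left[\frac{1-g_A^2}{x}-\hat m_A^2xp_A^2\right].$$

Let $u=\max_Au_A$. For $|\chi|\le\delta$ we have

$$|\nabla S|^2=\epsilon^2\Big[h^2-\sum_Ae_A^2(1-g_A^2)+\mathcal O(u|\chi|)\Big],\qquad\partial_xS=\epsilon^2c'-\epsilon x\sum_A\hat m_A^2p_Ae_A\chi^A.$$

The leading terms of $\Delta$ then form a square,

$$\Delta=\frac x2\sum_A\hat m_A^2(\eta^A)^2+\mathcal O\Big(x|\chi|^3+\frac{\epsilon^2u|\chi|}{x}\Big),\qquad\eta^A\equiv\chi^A+\epsilon e_Ap_A.\tag{8}$$

In App. A we show that $\Delta\ge-C\epsilon^3\mathcal B(x)$ throughout field space, with $\mathcal B$ integrable on $(0,\infty)$. Now $S\to0$ at the core, while $S-\epsilon^2c\to\epsilon w(0)$ at infinity. Integrating (6) therefore gives (4) as a lower bound.

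For the upper bound, let $\Gamma(\tau)$ solve $\dot\Gamma=\nabla w$ for $\tau\le0$, with $\Gamma(0)=0$, and set $p=K_0(x)$. We use the trial profile

$$\chi^A=\Gamma^A(\tau)+\epsilon\,\beta(\tau)\,e_A(p-p_A),\qquad\tau=-\epsilon p.\tag{9}$$

The smooth cutoff $\beta$ equals one near $\tau=0$ and vanishes for $\tau\le-\tau_0$, with $\tau_0$ small and fixed. This profile follows the BPS flow in the core and reduces to (5) outside it. In App. A we show that it gives

$$\int_0^X\mathcal H\,dx=\epsilon w(\chi(X))+\frac{\epsilon^2}2\sum_Ae_A^2\int_0^X\Big[\frac{u_A^2}{x}+\hat m_A^2xp_A^2\Big]dx+\mathcal O(\epsilon^3).\tag{10}$$

The integrand on the right is the derivative of $\log x+(2-g_A)p_A$. Its integral thus approaches $\log(\hat m_AX/2)+\gamma_E$ at large $X$, and the two bounds agree. A profile that nearly saturates them must keep the square in (8) small, which gives (5) (see App. A).

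The EFT fails inside some radius $r_c$, such as the Kaluza–Klein length. Suppose the interior is replaced by a brane with the BPS tension $2\pi W(\varphi(r_c))$, and that $mr_c=\mathcal O(\epsilon)$. Then (4) still holds, with error $\mathcal O(\epsilon\log\epsilon^{-1})$ in the bracket (App. A). The independence of $r_c$ reflects the familiar cancellation between axion and scalar self-energies [12].

### B. Flat and warped extra dimensions

Consider an orbifold of radius $\rho$ and anti-de Sitter curvature $k$. Let $\Psi=e^{-k\pi\rho}$, with vacuum value $\psi$. The Einstein-frame kinetic terms derived in App. D of [1] can be written

$$\mathcal L_{\rm kin}=-\frac{3M_{\rm pl}^2(\partial\Psi)^2}{(1-\Psi^2)^2}-\frac{f_a^2}{2}\,\frac{(1-\psi^2)^2}{\psi^2}\,\frac{\Psi^2(\partial\vartheta)^2}{(1-\Psi^2)^2}.\tag{11}$$

Set $\Psi=\tanh y$ and $y=y_0+\varphi/\sqrt6M_{\rm pl}$, with $\tanh y_0=\psi$. Then $\varphi$ is canonical and

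$$f=f_a\frac{\sinh2y}{\sinh2y_0},\qquad W=\sqrt6M_{\rm pl}f_a\frac{\sinh^2y}{\sinh2y_0}.\tag{12}$$

The flat theory is the limit $\psi\to1$, where $f=f_ae^{\sqrt{2/3}\,\varphi/M_{\rm pl}}$. With $v=\sqrt6M_{\rm pl}\psi$, the function $h$ is regular near the vacuum uniformly in $0<\psi\le1$. The Goldberger–Wise potentials [13] used in [1] satisfy our assumptions once the vacuum energy is set to zero.

Here every profile of finite $\mu(R)$ meets our core condition. Indeed, $\int|dW|\le\mu(R)/2\pi$, so $W$ has a limit at $r=0$. This limit must vanish for $\int f^2dr/r$ to converge.

We conclude that, for any such potential and any warping,

$$\mu_{\rm eff}=\sqrt6\,\pi f_aM_{\rm pl}\,\psi+\pi f_a^2\left[\log\frac{m_rR}{2}+\gamma_E+\mathcal O(\epsilon)\right],\qquad\epsilon=\frac{f_a}{\sqrt6M_{\rm pl}\psi}.\tag{13}$$

At $\psi=1$ and $R=1/H$ this proves (1). For $\psi\ll1$ it shows that the upper bound on the core tension in [1] is attained.

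The approximate profile of [6] gives the same first term, but it has $\log(m_rR/\sqrt{2\epsilon})-1$ in the bracket. The $\log\epsilon$ is an artifact of matching directly onto the $1/r^2$ tail. That tail has amplitude of order $\epsilon f_a/(m_rr)^2$, so it overtakes (5) only at $m_rr\gtrsim\log\epsilon^{-1}$.

In terms of the five-dimensional Planck scale and gauge coupling of [1], the first term of (13) is $2\sqrt6\pi M_5^{3/2}\psi^2/g_5$. This is a fixed five-dimensional tension redshifted to the infrared brane. A different string on that brane, with $z$ times this tension, has Einstein-frame tension proportional to $\Psi^2/(1-\Psi^2)$. Its tension is thus $2\pi zW(\varphi)$, and its radion charge is $zf_a$.

## III. Emission from the string network

### A. Gravitons, axions and moduli from a loop

The profile (5) is the field of a line source of strength $2\pi q_A$. The worldsheet action is therefore

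$$S_{\rm str}=-\int d^2\sigma\sqrt{-\gamma}\,\big(\mu+2\pi q_A\varphi^A\big)+2\pi f_a\int C_2,\tag{14}$$

with $C_2$ the two-form dual to the axion. For heavy strings we may take $\mu=2\pi W(0)$.

In conformal gauge, $X=X_L(\sigma_+)+X_R(\sigma_-)$ and $\sqrt{-\gamma}=-2\,\partial_+X\cdot\partial_-X$. The fields couple to $\partial_-X^\mu\partial_+X^\nu$ through

$$2\mu\,\delta g_{\mu\nu}+4\pi f_aC_{\mu\nu}+4\pi q_A\varphi^A\eta_{\mu\nu}.$$

At frequencies well above the masses, each emission amplitude factorizes into left- and right-moving integrals [9,12]. For a quantum of null momentum $P$ these are $I=\oint d\sigma_+\,\partial_+X\,e^{-iP\cdot X_L}$ and its right-moving counterpart $J$. Both are orthogonal to $P$, so only their two transverse components contribute.

For canonically normalized fields the amplitude is proportional to $\lambda\,\varepsilon_{ij}J^iI^j$, with:

| Field | $\sqrt2\,\varepsilon$ | $\lambda$ |
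|---|---|---|
| graviton | $\sigma_1,\ \sigma_3$ | $4\mu/M_{\rm pl}$ |
| axion | $i\sigma_2$ | $4\sqrt2\,\pi f_a$ |
| modulus $A$ | identity | $4\sqrt2\,\pi q_A$ |

We model the loop ensemble as invariant under rotations and reflections of the right-mover alone. Then $\langle J^iJ^{j*}\rangle\propto\delta^{ij}$ at fixed $I$. All four tensors obey $\varepsilon^T\varepsilon=1/2$, so they give the same average. The radiated powers therefore satisfy, harmonic by harmonic,

$$P_{\rm GW}:P_a:P_A=\frac{\mu^2}{M_{\rm pl}^2}:\pi^2f_a^2:\pi^2q_A^2.\tag{15}$$

By (5), the moduli together receive as much power as the axion. For the string (13) the ratio is $6\psi^2:1:1$. The enhancement of axion over GW emission by warping was noted in [14].

With $P_{\rm GW}=r_GG\mu^2$ and $r_G\approx50$ [15], we find $P_a=\pi r_Gf_a^2/8\approx20f_a^2$. This is close to the value $10f_a^2$ assumed in [1].

### B. Relic abundances

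We follow the loop-counting approach of [9,16], with the network model of [1]:

- During radiation domination, loops of initial length $\ell_0$ are born at $t\approx10\ell_0$. Their number density is $\alpha t^{-3/2}\ell_0^{-5/2}d\ell_0$, with $\alpha\approx0.18$ [15].
- A loop of length $\ell$ loses energy only by radiation, with spectrum $\omega^{-4/3}$ above $\omega_1=4\pi/\ell$.

This spectrum has $\langle1/\omega\rangle=\ell/16\pi$. A species $X$ that receives a fraction $B_X$ of the power therefore gains $B_X\mu\ell_0^2/32\pi$ quanta over the life of the loop.

To obtain a lower bound we keep only loops with $\ell_0\le\ell_X\equiv4\pi/3m_X$. They always radiate at $\omega\ge3m_X$, so the mass threshold need not be modeled. With $s$ the entropy density,

$$\frac{t^{-3/2}}{s}=\frac{c_g}{M_{\rm pl}^{3/2}},\qquad c_g=\frac1{\sqrt2}\Big(\frac{90}{\pi^2g_*}\Big)^{1/4}\approx0.38$$

for $g_*=106.75$ at loop formation. Integrating over $\ell_0$ gives

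$$\frac{\rho_X}{s}\gtrsim\frac{c_g\alpha}{8\sqrt{3\pi}}\,\frac{B_X\mu\sqrt{m_X}}{M_{\rm pl}^{3/2}}\approx2.8\times10^{-3}\,\frac{B_X\mu\sqrt{m_X}}{M_{\rm pl}^{3/2}}.\tag{16}$$

The dominant loops are born near $T_X\approx0.06\sqrt{m_XM_{\rm pl}}$, so (16) requires scaling to begin somewhat earlier.

Suppose instead that scaling begins at $T_s\ll T_X$. Each loop still radiates while it shrinks from $\ell_X$ to zero. Counting these quanta gives (16) multiplied by $(T_s/T_X)^3/3$.

## IV. QCD axion DM from warped axion strings

The QCD axion has $m_af_a=\Lambda_1^2$ at zero temperature, with $\Lambda_1\approx75.4$ MeV. Its mass is smaller at earlier times, so using this value in $\ell_X$ is conservative. The relevant loops are born at temperatures of a few hundred GeV or below, before domain walls affect the network.

These loops are much longer than $1/m_r$, so radion emission is negligible and $B_a=1/(1+6\psi^2)$. We assume that no entropy is released after they form. Comparing (16) with $\rho_{\rm DM}/s\approx0.44$ eV gives

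$$\frac{\Omega_a}{\Omega_{\rm DM}}\gtrsim41\,\frac{\psi}{1+6\psi^2}\left(\frac{f_a}{3\times10^8\ {\rm GeV}}\right)^{1/2}.\tag{17}$$

Neutron star cooling requires $f_a\gtrsim3\times10^8$ GeV [17]. At $\psi=1$, (17) recovers the overproduction found in [1], without any assumption about the collapse of the walls.

The right side of (17) exceeds one for all $0.025\lesssim\psi\le1$. The exclusion thus extends to every warp factor in this range, at every allowed axion mass. Moderate warping can even raise the yield, because it suppresses the competing GW emission. A viable network must have

$$\psi\lesssim0.025\left(\frac{3\times10^8\ {\rm GeV}}{f_a}\right)^{1/2}.\tag{18}$$

## V. Axiverse string cosmology with the radion

We now return to $\psi=1$. Following [1], we add a second axion with instanton scale $\Lambda_2\gg\Lambda_1$ and mass $m_2\sim\Lambda_2^2/f_a$. The benchmark of [1] has $f_a=3\times10^8$ GeV and $\Lambda_2=7.8$ TeV. There the strings produce a quarter of the DM and a detectable GW background.

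The radion charge depends on the winding and not on how the axions mix. The axion eigenstates share the power $P_a$, so (15) gives $B_r\ge1/8$, and

$$\frac{\rho_r}{s}\gtrsim2.7\times10^{-3}\,f_a\sqrt{\frac{m_r}{M_{\rm pl}}}.\tag{19}$$

Goldberger–Wise stabilization gives $m_r\sim f_a^2/M_{\rm pl}$ [1], and we take equality for numerical estimates. The loops behind (19) are then born at $T_r\approx0.06f_a$. At that time a plasma drag of order $T^3$ per unit length is already negligible, since the damping time $\mu/T^3$ far exceeds $1/H$.

The heavy axion does not prevent these loops from forming. Its walls have tension $\sigma\approx8f_a\Lambda_2^2$ and affect the long strings only at $t\sim\mu/\sigma$. This is later than $10\ell_r$ provided

$$\Lambda_2\ll0.15\sqrt{m_rM_{\rm pl}}\approx0.15f_a.\tag{20}$$

The string contribution to the DM found in [1] is of order $2\ {\rm TeV}/\Lambda_2$. Condition (20) thus covers all the parameter space where that contribution matters.

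As in [1], we neglect energy loss to walls for loops much smaller than $\mu/\sigma$. This assumption can be avoided by keeping only loops shorter than $4\pi/3m_2$. At the benchmark, doing so weakens (19) by a factor of a few.

The coupling $f^2(\varphi)(\partial\vartheta)^2/2$ gives a radion width $m_r^3/48\pi M_{\rm pl}^2$ into each light axion. We write the total width as $c_\Gamma$ times this value, so that

$$\tau_r\approx\frac{5.9\times10^{14}\ {\rm s}}{c_\Gamma}\left(\frac{\rm GeV}{m_r}\right)^3.\tag{21}$$

We allow $c_\Gamma\le10$. This covers two axions, a minimally coupled Higgs, and the twelve Standard Model gauge bosons in the bulk.

At the benchmark $m_r\approx37$ MeV, and $\tau_r$ exceeds the age of the Universe. Equation (19) gives $\rho_r/s\gtrsim10^{-4}$ GeV, or

$$\Omega_r\gtrsim2\times10^5\,\Omega_{\rm DM}.\tag{22}$$

Unlike a misalignment abundance, this cannot be removed by choosing the initial value of the radion. If scaling begins late, the Universe is still overclosed for $T_s\gtrsim4\times10^5$ GeV. The wrapped-brane tension $\sqrt2\pi f_aM_{\rm pl}$ used in [1] has $z=1/\sqrt3$ and $B_r\ge1/12$, which lowers (22) by less than a factor of three.

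The heavy axion may dominate the energy density and dilute the radions when it decays. In App. B we show that, after any such dilution compatible with big bang nucleosynthesis (BBN),

$$\frac{\rho_r}{s}\gtrsim1.3\times10^{-6}\ {\rm GeV}\left(\frac{f_a}{3\times10^8\ {\rm GeV}}\right)^{2/3}.\tag{23}$$

This is still at least $3000$ times the DM density.

The radions dominate the Universe once $T$ falls to about $4\rho_r/3s$, unless they decay first. At $f_a=10^{11}$ GeV, (23) implies domination by $t\approx200$ s, while $\tau_r\gtrsim800$ s. The first time scales as $f_a^{-4/3}$ and the second as $f_a^{-6}$, so domination precedes decay for all smaller $f_a$.

A period of early matter domination must end above $T\approx4$ MeV [18], well before one second. The scenario is therefore excluded for

$$3\times10^8\ {\rm GeV}\lesssim f_a\lesssim10^{11}\ {\rm GeV}\tag{24}$$

throughout the region (20).

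## VI. Discussion

The moduli that make an extra-dimensional axion string heavy also give it a scalar charge. A stabilizing potential sets the range of this charge but not its size. We have obtained the tension through order $f_a^2$ for any number of moduli, and we have shown that the charges obey $\sum_Aq_A^2=f_a^2$. A string with a BPS core therefore cannot decouple from all the moduli.

Both exceptions to the overproduction argument of [1] become narrower as a result. The warping must satisfy (18). The axiverse scenario fails over the range (24) for a Goldberger–Wise radion.

Neither exception is removed entirely. Strongly warped strings remain viable, as do the monopole strings of [7,8], which have $z\ll1$. The axiverse scenario may survive if the network starts scaling very late, or if another mechanism raises the radion mass well above a TeV.

Our abundances inherit the uncertainties of the Nambu–Goto loop model. We have also assumed random relative orientations of the two movers, and we have neglected cusp annihilation. The latter adds a loss rate of order $\mu\sqrt{d/\ell}$ for a core of width $d$ [10]. For $d\sim\mu^{-1/2}$ this would lower (22) by about an order of magnitude. Such effects would shift the threshold (18), but they are small compared with the margin in (22). Network simulations that include a light modulus would make these estimates more precise.

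## Appendix A: Error estimates for the string tension

We take $\epsilon$ small throughout. The standard behavior of $K_0$ gives $p_A\le p$ and

$$0\le u\le\min[1,\,Cx^2(1+p)],\qquad|c'|\le Cx(1+p)^2,\qquad|c|\le C\min[x,\,x^2(1+p)^2].$$

The function

$$\mathcal B(x)=xp^3+\frac{up}{x}+\frac{u^2}{x^3}$$

is $\mathcal O(x|\log x|^3)$ at small $x$ and $\mathcal O(x^{-3})$ at large $x$. It is therefore integrable.

**Lower bound.** There are three regions of field space.

(i) For $|\chi|\le\delta$, use $|\chi|\le|\eta|+\epsilon p$. Treating $|\eta|\ge\epsilon p$ and $|\eta|<\epsilon p$ separately gives $|\chi|^3\le4\delta|\eta|^2+8\epsilon^3p^3$. Also,

$$\frac{C\epsilon^2u|\eta|}{x}\le\frac{x|\eta|^2}{8}+\frac{2C^2\epsilon^4u^2}{x^3}.$$

Choose $\delta$ so that $4C\delta\le1/8$. Since $\hat m_A\ge1$, (8) yields

$$\Delta\ge\tfrac14x|\eta|^2-C\epsilon^3\mathcal B.\tag{A1}$$

(ii) For $\delta\le|\chi|\le2\delta$, we have $U\ge U_0>0$ and $|\nabla S-\epsilon\nabla w|\le C(\epsilon u+\epsilon^2|c|)$. With $Y=\epsilon(1+p)$, the estimates above give

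$$\big||\nabla S|^2-\epsilon^2h^2\big|\le Cx^2Y^2,\qquad|\partial_xS|\le Cx(Y+Y^2).$$

Hence $\Delta\ge x[U_0-C(Y+Y^2)]$. The bracket is positive unless $\epsilon p$ exceeds a fixed constant. In that case $Y+Y^2\le C(\epsilon p)^3$. Either way, $\Delta\ge-C\epsilon^3xp^3$.

(iii) Everywhere else, $S=\epsilon w$ and $\Delta=xU\ge0$.

Thus $\Delta\ge-C\epsilon^3\mathcal B$ in all three regions.

**Upper bound.** We evaluate (6) on the profile (9), using $S=\epsilon w$. Let $g=-xp'$ and $d_A=p-p_A$. Then $0\le d_A\le C\min(1,p)$, and both $1-g$ and $|g_A-g|$ are at most $u$. Differentiating (9) gives

$$\begin{aligned}x\chi^{A\prime}-\epsilon\nabla^Aw(\chi)={}&-\epsilon(1-g)\nabla^Aw(\Gamma)+\epsilon\beta e_A(g_A-g)\\&+\epsilon^2g\dot\beta e_Ad_A-\epsilon\big[\nabla^Aw(\chi)-\nabla^Aw(\Gamma)\big].\end{aligned}\tag{A2}$$

Define $x_0$ by $\epsilon p(x_0)=\tau_0$, so that $x_0\sim e^{-\tau_0/\epsilon}$. For $x\ge x_0$, the quantities $\nabla w(\Gamma)-e$, $1-\beta$ and $G-1$ are all $\mathcal O(\epsilon p)$. Therefore

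$$x\chi^{A\prime}-\epsilon\nabla^Aw=-\epsilon e_Au_A+\mathcal O\big(\epsilon^2up+\epsilon^2\min(1,p)\big),\qquad\chi^A=-\epsilon e_Ap_A+\mathcal O(\epsilon^2p^2).$$

Substituting in (6) gives the integrand of (10), with error

$$\mathcal O\big(\epsilon^3\mathcal B+\epsilon^4\min(1,p)^2/x\big).$$

The last term integrates to $\mathcal O(\epsilon^4\log x_0^{-1})=\mathcal O(\epsilon^3)$.

For $x<x_0$ we have $\chi=\Gamma$, and only the first term of (A2) remains. Since $h$ and $U$ are bounded along $\Gamma$, the last two terms of (6) contribute $\mathcal O(x_0^2)$ from this interval. The integral on the right of (10) is also exponentially small there. This proves (10).

**The profile.** If the tension is within $\mathcal O(\epsilon f_a^2)$ of the infimum, (6) implies

$$\int_0^\infty dx\left[\frac{|x\chi'-\nabla S|^2}{2x}+\Delta+C\epsilon^3\mathcal B\right]=\mathcal O(\epsilon^3),\tag{A3}$$

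with a non-negative integrand. Fix $x_1>0$, and suppose that the profile lies outside $|\chi|<\delta$ at some $x\ge x_1$. It must later cross the shell $\delta/2\le|\chi|\le\delta$.

In that shell $|\eta|\ge\delta/4$ and $|\nabla S|\le C\epsilon$. By (A1), the integrand of (A3) is then at least

$$\frac{x|\chi'|^2}{4}+\frac{x\delta^2}{128}\ge\frac{x_1\delta|\chi'|}{12}.$$

The crossing costs an amount of order $x_1\delta^2$, which contradicts (A3) for small $\epsilon$. So (A1) applies for all $x\ge x_1$, and $\int_{x_1}^\infty x|\eta|^2dx=\mathcal O(\epsilon^3)$. The same integral of $\sum_A(\epsilon e_Ap_A)^2$ is of order $\epsilon^2$, which establishes (5).

**A finite core.** Replace the integral over $x<x_c$ by $\epsilon w(\chi(x_c))$, with $x_c=\mathcal O(\epsilon)$. At $x_c$,

$$|\epsilon w-S|\le C(\epsilon u+\epsilon^2|c|)=\mathcal O(\epsilon^3\log\epsilon^{-1}),$$

so the lower bound changes by at most this amount. The upper bound still holds, because the discarded part of the trial profile has energy at least $\epsilon w(\chi(x_c))$.

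## Appendix B: Dilution by the heavy axion

A loop of initial length $\ell_0$ yields at most $\mu\ell_0/m_2$ heavy axions, by energy conservation. It also yields at most $\mu\ell_0^2/8\pi$, since it radiates at $\omega\ge4\pi/\ell$. Integrating the smaller of the two over the loop distribution gives

$$\frac{\rho_2}{s}\lesssim c_g\alpha\sqrt{\frac2\pi}\,\frac{\mu\sqrt{m_2}}{M_{\rm pl}^{3/2}}.\tag{B1}$$

Long strings and misalignment add terms suppressed by powers of $f_a/M_{\rm pl}$. Comparing with (16) at $B_r=1/8$,

$$\frac{\rho_r}{\rho_2}\gtrsim\frac1{64\sqrt6}\sqrt{\frac{m_r}{m_2}}.$$

If the heavy axion dominates and then reheats the Universe to $T_d$, the final radion abundance is $\rho_r/s=(3T_d/4)(\rho_r/\rho_2)$.

As in [1], its width is at least the two-photon width $\Gamma_2=(\alpha_{\rm EM}/2\pi)^2m_2^3/64\pi f_a^2$. With $T_d=(40/\pi^2g_*)^{1/4}\sqrt{\Gamma_2M_{\rm pl}}$ and $g_*\le106.75$, this gives

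$$T_d\ge3.6\times10^{-5}\,\frac{m_2^{3/2}M_{\rm pl}^{1/2}}{f_a}.$$

Eliminating $m_2$ and setting $m_r=f_a^2/M_{\rm pl}$, we find

$$\frac{\rho_r}{s}\gtrsim1.6\times10^{-4}\,\big(T_d^2\,m_r\big)^{1/3}.\tag{B2}$$

BBN requires $T_d\gtrsim4$ MeV, which gives (23). If the heavy axion never dominates, the stronger bound (19) applies.
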